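\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}[1]{\mathscr{C}^{\,#1,\gamma}}
\newcommand{\CM}{\mathcal{C}\{\mathcal{M}\}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{A short proof of the time regularity of Lagrangian trajectories
for incompressible Euler flow in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The particles of an ideal incompressible fluid move much more smoothly than the
velocity field suggests. In a bounded 3D container, a velocity with H\"older
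continuous gradient has a Lagrangian map that is, as a function of time, as regular
as the wall: analytic, Gevrey or, more generally, ultradifferentiable.

This was proved by Glass, Sueur and Takahashi (Ann. Sci. \'Ec. Norm. Sup\'er. 45:
1--51, 2012) for log-convex weights, and by Besse and Frisch (Commun. Math. Phys. 351:
689--707, 2017) for their log-superlinear Fa\`a-di-Bruno class.

We give a short proof of the latter theorem. The Cauchy invariants, incompressibility
and impermeability are read as one equation, $A(X)\dot X=\mathrm{const}$, in which
$A(\id)$ is the div--curl operator. The classical lower bound for this operator is
then used twice. Applied to difference quotients, it gives smoothness in time. Applied
to Taylor coefficients, it gives their growth. The proof solves no boundary value
problem, does not approximate the initial data, and does not need the Fa\`a di Bruno
condition on the weights.
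\end{abstract}

\section{Introduction}
\label{sec:intro}

An initial velocity in the H\"older space $\Ho1$ launches a unique classical solution
of the 3D incompressible Euler equation, at least for a short time. Seen from a fixed
point of space, this solution has little regularity in time. Seen from a fluid
particle, it has a great deal. That Lagrangian coordinates are the better behaved ones
is already visible in the work of Ebin and Marsden \cite{EM70}.

For a fluid without boundary, Chemin \cite{Che92} proved that the trajectories are
$\mathscr C^\infty$, and Serfati \cite{Ser95} and Gamblin \cite{Gam94} that they are
analytic. Several other proofs followed. Shnirelman \cite{Shn12} and Reiterer
\cite{Rei14} use the conservation of vorticity to write the motion as an analytic
first-order ordinary differential equation (ODE) in a Banach space. Hernandez
\cite{Her17} gives general criteria for the ODE method, and Constantin, Vicol and Wu
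\cite{CVW15} work with singular integrals. Frisch and Zheligovsky \cite{FZ14,ZF14}
start from Cauchy's invariants \cite{Cau27}, derive recursion relations for the
time-Taylor coefficients of the Lagrangian map, and bound these by a majorant series.

In a bounded domain, Kato \cite{Kat00} obtained $\mathscr C^\infty$ trajectories by
commuting powers of the material derivative with the divergence, the curl and the
normal trace. His method has recently been carried below Lipschitz regularity, in two
dimensions, by Latocca and Zodji \cite{LZ26}. Glass, Sueur and Takahashi \cite{GST12}
bounded the integer coefficients in the commutator identities. By an induction on the
material derivatives of the velocity and the pressure, performed on regularized flows,
they showed that the trajectories inherit the ultradifferentiable class of the wall
when the weights are log-convex. Besse and Frisch \cite{BF17} treated a wider family of
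weights by adapting the recursion of \cite{FZ14} to a wall, and Besse \cite{Bes20}
extended their approach to manifolds. The argument of \cite{BF17}, in the arXiv version
to which we refer, takes smoothness in time from Kato's theorem and obtains each
coefficient from a Neumann and a Dirichlet problem. It then approximates the data by
analytic ones, expands the wall condition by the multivariate Fa\`a di Bruno formula,
and studies a differential inequality and the roots of a cubic.

Our purpose is to prove the theorem of \cite{BF17} without these steps. We keep from
\cite{FZ14,BF17} the three Lagrangian constraints and the idea of a recursion, and from
\cite{Shn12,Rei14} the view of conservation laws as a first-order equation. The
shortening comes from three observations.
\begin{itemize}
\item Once the constraints are written as $A(X)\dot X=\mathrm{const}$, the wall and the
interior need no separate treatment. There is a single recursion, and it is just
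Taylor's formula for $A$.
\item The operator $A(X)$ need not be inverted. It is not onto, but it is bounded from
below, and this alone forces the given solution to be smooth in time. Kato's theorem,
regularization of the data and compatibility conditions all drop out.
\item If the $n$-th coefficient is measured with the weight of index $n-1$, the weights
cancel from the recursion by log-superlinearity. What remains is settled by the identity
$\frac16+\frac1{12}=\frac14$. This count of indices also underlies the induction in
\cite{GST12}, and is akin to Komatsu's treatment of ultradifferentiable ODEs
\cite{Kom80}.
\end{itemize}
Besides the existence of the solution, the only result we import is the
time-independent Schauder estimate for the div--curl system, on which
\cite{Kat00,GST12,BF17} also rest.

The paper is organized as follows. Sec.~\ref{ss:def} fixes the notation and
Sec.~\ref{ss:thm} states the result, Theorem~\ref{thm:main}. The proof occupies
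Sec.~\ref{s:proof}: we obtain the Taylor coefficients and their recursion in
Sec.~\ref{ss:const}, and estimate them in Sec.~\ref{ss:conv}. Sec.~\ref{s:concl}
contains some final comments.

\section{Time regularity of the Lagrangian map in a bounded domain}
\label{s:result}

\subsection{Notation and function spaces}
\label{ss:def}

Throughout, $\Omega\subset\R^3$ is a bounded simply connected domain with
$\mathscr C^\infty$ boundary and outer unit normal $\nu$, and $0<\gamma<1$. The norm of
$\Ho m(\Ob)$ is written $\|\cdot\|_{m,\gamma}$. Multiplication is a bounded bilinear
operation in these spaces and in their analogues on $\partial\Omega$. For a vector
field $w$, the components are $w_k$ and the Jacobian matrix is
$\nabla w=(\partial_jw_i)$.

Let $M=\{M_k\}_{k\ge0}$ be a sequence of positive numbers and
$\mathcal M=\{k!M_k\}_{k\ge0}$. A smooth map $f$ from an open subset of $\R^d$ to a
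Banach space belongs to $\CM$ if, on each compact subset, there is a constant $C$ such
that $\|\partial^\beta f\|\le C^{|\beta|+1}|\beta|!\,M_{|\beta|}$ for all $\beta$.

\begin{definition}\label{def:M}
The sequence $M$ is \emph{admissible} if it satisfies
\begin{itemize}
\item[i)] differentiation stability: $M_{k+1}\le C_{\rm d}^kM_k$ for some $C_{\rm d}$
and all $k\ge0$;
\item[ii)] log-superlinearity: $M_kM_\ell\le M_0M_{k+\ell}$ for all $k,\ell\ge0$.
\end{itemize}
\end{definition}

\begin{remark}
The log-superlinear Fa\`a-di-Bruno class of \cite{BF17} is defined by i), ii) and a
third condition, which bounds $M_\ell M_{\alpha_1}\cdots M_{\alpha_\ell}$ by
$M_{\alpha_1+\dots+\alpha_\ell}$. All its weights are therefore admissible. The basic
examples are $M_k=1$ (analytic functions) and $M_k=(k!)^r$ with $r>0$ (Gevrey
functions).
\end{remark}

Dividing $M$ by $M_0$ affects neither i), ii) nor the class, so we assume $M_0=1$.
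Then ii) and i) give, respectively,
\begin{gather}
M_{k_1}\cdots M_{k_r}\le M_{k_1+\dots+k_r},\label{super}\\
(k+j)!\,M_{k+j}\le C^k\,k!\,M_k\qquad(k\ge1,\ \ j=1,2,3).\label{shift}
\end{gather}

As in \cite{BF17}, the boundary is of class $\CM$ when it is the zero set of a function
$\mathcal S$ of that class, defined near $\partial\Omega$, with
$\nabla\mathcal S\ne0$ on $\partial\Omega$. After multiplication by a smooth cut-off
equal to $1$ near $\partial\Omega$, we may take $\mathcal S\in\mathscr C^\infty(\R^3)$.
We still have
\begin{equation}\label{wall}
\sup_{\partial\Omega}|\partial^\beta\mathcal S|\le C^{|\beta|+1}|\beta|!\,M_{|\beta|}
\quad\text{for all }\beta,
\end{equation}
and no bound away from $\partial\Omega$ will be needed.

We shall use the following classical elliptic estimate; see \cite{BW97},
\cite[Lemma~1.2]{Kat00} or \cite[Lemma~1]{GST12}.

\begin{proposition}\label{prop:divcurl}
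There is a constant $C=C(\Omega,\gamma)$ such that, for all $w\in\Ho1(\Ob;\R^3)$,
\[
\|w\|_{1,\gamma}\le C\left(\|\nabla\times w\|_{0,\gamma}+\|\nabla\cdot w\|_{0,\gamma}
+\|w\cdot\nu\|_{\Ho1(\partial\Omega)}\right).
\]
\end{proposition}

\subsection{Main theorem}
\label{ss:thm}

On an open time interval $I\ni0$, the Euler equations read
\begin{equation}\label{euler}
\partial_tv+v\cdot\nabla v+\nabla p=0,\quad \nabla\cdot v=0\ \text{ in }I\times\Omega,
\qquad v\cdot\nu=0\ \text{ on }I\times\partial\Omega .
\end{equation}
By a \emph{$\Ho1$ solution} we mean a continuous field $v$ on $I\times\Ob$, with
$\|v(t)\|_{1,\gamma}$ locally bounded on $I$, that satisfies \eqref{euler} for some
distribution $p$. This includes the solutions in $\mathscr C(I;\Ho1(\Ob))$ considered in
\cite{BF17}, as well as those that are only weak-$*$ continuous. The local existence
theorem is as follows (see \cite[Theorem~1]{GST12} and the references given there).

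\begin{theorem}\label{thm:exist}
There is $C_*=C_*(\Omega,\gamma)>0$ such that every divergence-free $v_0\in\Ho1(\Ob)$
tangent to $\partial\Omega$ is the initial value of a unique $\Ho1$ solution on
$]-T,T[$, where $T=C_*/\|v_0\|_{1,\gamma}$.
\end{theorem}

The Lagrangian map $X(t)=X(t,\cdot)$ of a solution is defined by
$\partial_tX(t,a)=v(t,X(t,a))$ and $X(0,a)=a$. We prove

\begin{theorem}\label{thm:main}
Let $M$ be admissible and let $\partial\Omega$ be of class $\CM$. For every $\Ho1$
solution on $I$,
\[
X\in\CM\big(I;\Ho1(\Ob)\big).
\]
In particular this holds on $I=\,]-T,T[$, with $T=C_*/\|v_0\|_{1,\gamma}$, for the
solution of Theorem~\ref{thm:exist}. Moreover, there is a constant $L$, independent of
the solution, such that
\begin{equation}\label{bound}
\big\|\partial_t^nX(t)\circ X(t)^{-1}\big\|_{1,\gamma}
\le n!\,M_{n-1}\big(L\|v(t)\|_{1,\gamma}\big)^n\qquad(t\in I,\ n\ge1).
\end{equation}
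\end{theorem}

The choices $M_k=1$ and $M_k=(k!)^r$ give

\begin{corollary}
If $\partial\Omega$ is analytic, or Gevrey of order $r>0$, then so is
$X:I\to\Ho1(\Ob)$. In the analytic case, the Taylor series of $X$ at $t=0$ converges to
$X(t)$ in $\Ho1(\Ob)$ for all $t\in I$ with $L\|v_0\|_{1,\gamma}|t|<1$.
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}
\label{s:proof}

Put $E=\Ho1(\Ob;\R^3)$. We fix $t_0\in I$ and label the particles by their positions at
that time:
\[
Y(t)=X(t)\circ X(t_0)^{-1},\qquad u(t)=v(t)\circ Y(t),\qquad Y(t_0)=\id .
\]
We need only elementary facts about flows. The gradient $\nabla v$ is continuous on
$I\times\Ob$, by the Arzel\`a--Ascoli theorem, and $v$ is tangent to the wall. Hence
$X(t)$ and $Y(t)$ are $\mathscr C^1$ diffeomorphisms of $\Ob$ preserving
$\partial\Omega$, and $\partial_tY=u$, $\partial_t\nabla Y=\nabla u$ pointwise, with
$u$ and $\nabla u$ continuous on $I\times\Ob$. By Gronwall's lemma, $X$, $Y$ and $u$ are
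locally bounded with values in $E$. It follows that $Y:I\to E$ is locally Lipschitz.

\subsection{Construction of the time-Taylor coefficients}
\label{ss:const}

Let $F=\Ho0(\Ob;\R^3)\times\Ho0(\Ob)\times\Ho1(\partial\Omega)$. For $Z\in E$, define
$A(Z)\in\mathcal L(E,F)$ by
\begin{equation}\label{defA}
A(Z)w=\Big(\ \sum_{k=1}^3\nabla w_k\times\nabla Z_k,\quad
\tr\big(\adj(\nabla Z)\,\nabla w\big),\quad
w\cdot(\nabla\mathcal S)(Z)\big|_{\partial\Omega}\ \Big),
\end{equation}
where $\adj$ denotes the adjugate matrix.

\begin{lemma}\label{lem:A}
The map $A:E\to\mathcal L(E,F)$ is $\mathscr C^\infty$. There are constants
$K,R\ge1$ such that its Taylor coefficients $A_k=D^kA(\id)/k!$ satisfy
\begin{equation}\label{Abounds}
\|w\|_E\le K\|A_0w\|_F\quad(w\in E),\qquad K\|A_k\|\le R^kM_k\quad(k\ge1).
\end{equation}
\end{lemma}

\begin{proof}
We have $A_0w=(\nabla\times w,\ \nabla\cdot w,\ \pm|\nabla\mathcal S|\,w\cdot\nu)$, so
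the first bound is Proposition~\ref{prop:divcurl}.

The first two components of $A$ are continuous polynomials in $Z$, and contribute only
to $A_0$, $A_1$ and $A_2$. For the third, let $g\in\mathscr C^\infty(\R^3)$. By the chain
rule, $Z\mapsto g(Z)$ sends bounded subsets of $E$ to bounded subsets of $\Ho1(\Ob)$.
Therefore
\[
g(Z+h)-g(Z)-(\nabla g)(Z)\cdot h=\int_0^1(1-\theta)\,(D^2g)(Z+\theta h)[h,h]\,d\theta
\]
is $O(\|h\|_E^2)$ in $\Ho1(\Ob)$. The same applies to the derivatives of $g$, so
$Z\mapsto g(Z)$ is smooth and can be differentiated formally. The third component of
$A_k[h_1,\dots,h_k]w$ is thus $D^{k+1}\mathcal S[h_1,\dots,h_k,w]/k!$. This is a sum of
$3^{k+1}$ products of $k+2$ factors, and the norm in $\Ho1(\partial\Omega)$ costs at
most two more derivatives of $\mathcal S$. By \eqref{wall} and \eqref{shift}, its norm is
at most $C^kM_k\|h_1\|_E\cdots\|h_k\|_E\|w\|_E$. It remains to take $R$ large.
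\end{proof}

The next lemma collects the three conservation laws. The first component is Cauchy's
identity \cite{Cau27}, which we check at the regularity at hand.

\begin{lemma}\label{lem:cons}
For all $t\in I$,
\begin{equation}\label{main}
A(Y(t))\,u(t)=\big(\nabla\times v(t_0),\,0,\,0\big).
\end{equation}
\end{lemma}

\begin{proof}
The second component equals $\det(\nabla Y)\,(\nabla\cdot v)\circ Y=0$. The third equals
$(v\cdot\nabla\mathcal S)\circ Y=0$, because $Y$ preserves $\partial\Omega$.

For the first, let a superscript $\eps$ denote mollification in $(t,x)$. On a compact
subset of $I\times\Omega$, and for small $\eps$, the Euler equation gives
\begin{equation}\label{weber}
\partial_t\sum_k(v_k^\eps\circ Y)\,\nabla Y_k
=\nabla\big(\tfrac12|u|^2-p^\eps\circ Y\big)+r^\eps,
\end{equation}
where
\[
r^\eps=\sum_k\big[\big(v\cdot\nabla v_k^\eps-(v\cdot\nabla v_k)^\eps\big)\circ Y\big]
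\nabla Y_k+\sum_k\big[(v_k^\eps-v_k)\circ Y\big]\nabla u_k .
\]
Since $v$ and $\nabla v$ are continuous, $r^\eps\to0$ uniformly. Take the curl of
\eqref{weber} in the sense of distributions and let $\eps\to0$. We find that the
continuous field
$\nabla\times\sum_ku_k\nabla Y_k=\sum_k\nabla u_k\times\nabla Y_k$ does not depend on
$t$. At $t=t_0$ it equals $\nabla\times v(t_0)$.
\end{proof}

Smoothness in time comes from a general fact, in which no surjectivity is assumed.

\begin{lemma}\label{lem:smooth}
Let $J$ be an open interval and $m\ge0$. Let $B:J\to\mathcal L(E,F)$ and $f:J\to F$ be
of class $\mathscr C^m$, with $\|w\|_E\le C\|B(t)w\|_F$ for all $t$ and $w$. Then any
function $y:J\to E$ such that $By=f$ is of class $\mathscr C^m$.
\end{lemma}

\begin{proof}
The identity $B(s)\big(y(s)-y(t)\big)=f(s)-f(t)-\big(B(s)-B(t)\big)y(t)$ shows that $y$
is continuous. If $m\ge1$, then
\[
B(t)\,\frac{y(s)-y(t)}{s-t}=\frac{f(s)-f(t)}{s-t}-\frac{B(s)-B(t)}{s-t}\,y(s)
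\]
converges as $s\to t$. By the lower bound and the completeness of $E$, so does the
difference quotient of $y$. Thus $\dot y$ exists and $B\dot y=\dot f-\dot By$. By
induction on $m$, $y$ is of class $\mathscr C^{m-1}$. So is the right-hand side, and by
induction again so is $\dot y$.
\end{proof}

On a small interval $J\ni t_0$ we have $\|A(Y(t))-A_0\|\le1/(2K)$, and hence
$\|w\|_E\le2K\|A(Y(t))w\|_F$. If $Y\in\mathscr C^m(J;E)$, then \eqref{main} and
Lemma~\ref{lem:smooth}, with $B=A(Y)$, give $u\in\mathscr C^m(J;E)$. Consequently
$Y=\id+\int_{t_0}^tu$ belongs to $\mathscr C^{m+1}(J;E)$. Starting from $m=0$, we
conclude that $Y\in\mathscr C^\infty(J;E)$.

We may now set $\xi^{(n)}=\partial_t^nY(t_0)/n!$, so that $\xi^{(1)}=v(t_0)$. In
\eqref{main}, replace $A$ by its Taylor expansion at $\id$, and $Y$ and $u=\dot Y$ by
their Taylor expansions at $t_0$, all taken to finite order. For $n\ge2$ the coefficient
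of $(t-t_0)^{n-1}$ must vanish, which gives
\begin{equation}\label{rec}
A_0\,\xi^{(n)}=-\sum_{k=1}^{n-1}\ \sum_{j_0+\dots+j_k=n}\frac{j_0}{n}\,
A_k\big[\xi^{(j_1)},\dots,\xi^{(j_k)}\big]\,\xi^{(j_0)} .
\end{equation}
Here and below all the $j_i$ are at least $1$, and hence at most $n-1$.

\subsection{Growth of the time-Taylor coefficients}
\label{ss:conv}

By \eqref{Abounds} and \eqref{rec},
\[
\|\xi^{(n)}\|_E\le\sum_{k=1}^{n-1}R^kM_k\sum_{j_0+\dots+j_k=n}
\|\xi^{(j_0)}\|_E\cdots\|\xi^{(j_k)}\|_E\qquad(n\ge2).
\]
Take any $\rho>0$ with $6R\rho\|v(t_0)\|_E\le1$, and put
\[
z_n=R\rho^n\,\|\xi^{(n)}\|_E\,/\,M_{n-1}.
\]
Since $k+(j_0-1)+\dots+(j_k-1)=n-1$, inequality \eqref{super} gives
$M_kM_{j_0-1}\cdots M_{j_k-1}\le M_{n-1}$. The weights therefore disappear:
\[
z_1\le\frac16,\qquad
z_n\le\sum_{k=1}^{n-1}\ \sum_{j_0+\dots+j_k=n}z_{j_0}\cdots z_{j_k}\qquad(n\ge2).
\]
The partial sums $\zeta_N=z_1+\dots+z_N$ never exceed $1/4$. Indeed, this is true for
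$N=1$, and if it is true for $N$, then
\[
\zeta_{N+1}\le z_1+\sum_{k\ge1}\zeta_N^{\,k+1}\le\frac16+\frac1{12}=\frac14 .
\]
In particular $\|\xi^{(n)}\|_E\le M_{n-1}\rho^{-n}$ for every such $\rho$, that is,
\begin{equation}\label{final}
\|\xi^{(n)}\|_E\le M_{n-1}\big(6R\,\|v(t_0)\|_E\big)^n\qquad(n\ge1).
\end{equation}

Finally, we return to the original labels. We have $X(t)=Y(t)\circ X(t_0)$, and
$w\mapsto w\circ X(t_0)$ is a bounded linear map of $E$. Hence $X$ is smooth near $t_0$,
with
\[
\partial_t^nX(t_0)=n!\,\xi^{(n)}\circ X(t_0).
\]
As $t_0$ is arbitrary, $X\in\mathscr C^\infty(I;E)$, and \eqref{final} is \eqref{bound}
with $L=6R$. When $t_0$ ranges over a compact subset of $I$, both $\|v(t_0)\|_E$ and the
norm of $w\mapsto w\circ X(t_0)$ stay bounded. Since $M_{n-1}\le M_n/M_1$ by
\eqref{super}, we obtain $\|\partial_t^nX\|_E\le C^{n+1}n!\,M_n$ on that subset. Thus
$X\in\CM(I;E)$, and Theorem~\ref{thm:main} is proved. \qed

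\section{Concluding remarks}
\label{s:concl}

The proof retains the constructive feature stressed in \cite{BF17}. Relation
\eqref{rec} gives the curl, the divergence and the normal trace of $\xi^{(n)}$ in terms
of the earlier coefficients, and these data determine $\xi^{(n)}$ by
Proposition~\ref{prop:divcurl}. The solvability of the system requires no check, because
the Taylor coefficient of the actual flow solves it.

A global defining function is only a convenience. Given local ones $\mathcal S_i$,
oriented in the same way, and a subordinate smooth partition of unity $\chi_i$ on
$\partial\Omega$, one takes $\sum_i\chi_i\,w\cdot(\nabla\mathcal S_i)(Z)$ as the third
component of \eqref{defA}. Then \eqref{main} holds for $t$ near $t_0$, which is all that
was used.

Simple connectedness can also be dropped. Choose smooth loops
$\Gamma_1,\dots,\Gamma_g$ in $\Omega$ forming a basis of its first real homology group,
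and append to \eqref{defA} the components $\oint_{\Gamma_i}\sum_kw_k\,dZ_k$, which are
linear in $Z$. Integrating \eqref{weber} along $\Gamma_i$ shows that they are constant in
time for $(Z,w)=(Y,u)$; this is Kelvin's circulation theorem. The estimate of
Proposition~\ref{prop:divcurl} remains valid once the circulations of $w$ along the
$\Gamma_i$ are added to its right-hand side \cite[Lemma~1]{GST12}. The rest of
Sec.~\ref{s:proof} is unchanged.

\end{document}
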